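\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Maximizing Nash Social Welfare in XOS Instances:\\
Matching Heavy Goods and Sharing Light Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible goods to agents with \emph{XOS valuations}, that is, maxima of additive functions. The objective is the \emph{Nash social welfare} (NSW), the geometric mean of the agents' values. We give a randomized polynomial-time $2.59$-approximation algorithm that uses demand and XOS queries. It is known that no polynomial number of such queries achieves a ratio better than $e/(e-1)\approx1.58$.

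The algorithm assigns one class of goods by a random matching and lets the unmatched agents share the other goods in proportion to their bids. We then apply the same method to additive valuations. Against allocations in which every agent owns either one good or many small goods, it achieves a ratio that tends to less than $1.23$.
\end{abstract}

\section{Introduction}

Nash social welfare is a standard way of trading off fairness against efficiency when indivisible goods are divided. For additive valuations, an allocation of maximum NSW is Pareto optimal and envy-free up to one good~\cite{CKMPSW}. Such an allocation can rarely be computed. Akrami et al.~\cite{Akrami} located the border of tractability for instances with two values $1$ and $p/q$, where $p>q$ are coprime: the problem is polynomial for $q\le2$ and NP-hard for $q\ge3$. Beyond this border, the question is how well the optimum can be approximated.

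For additive valuations, the ratio $e^{1/e}\approx1.445$ of Barman et al.~\cite{BKV} was recently improved by a very small constant~\cite{Vis1}. For submodular valuations, Bei et al.~\cite{Bei} obtain $3.56+\eps$. The next class in the usual hierarchy consists of the XOS valuations. It contains all monotone submodular functions, and it also models an additive agent who can only use a subset of her bundle from some downward-closed family. Here the first sublinear ratio, $O(n^{53/54})$ for $n$ agents, is due to Barman et al.~\cite{BKKN}. They also showed that beating $e/(e-1)$ takes exponentially many demand and XOS queries. Dobzinski et al.~\cite{DLRV} gave a very large constant ratio, even for subadditive valuations. Kulkarni, Murhekar, Rivkin, and Khuller gave a constant ratio for XOS valuations with demand and XOS queries, as reported in~\cite{CFHLZ}. We are not aware of a published ratio for XOS valuations below the $3.56$ known for the submodular subclass.

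\subsection{Our Contribution}

Our main result brings the ratio for XOS valuations within a factor $1.64$ of the lower bound.

\begin{theorem}\label{thm:xos}
There is a randomized polynomial-time algorithm for XOS valuations that uses demand and XOS queries and, with high probability, returns an allocation whose NSW is at least $1/2.59$ times the maximum.
\end{theorem}

In particular, Theorem~\ref{thm:xos} applies without any oracle when each valuation is given as an explicit list of additive functions.

Our second result extends the distinction between heavy and light goods in~\cite{Akrami} from two values to two scales of values. Suppose that the valuations are additive and that each agent $i$ comes with a set $L_i$ of \emph{small} goods, each worth at most $1$ to her. All other values are arbitrary. A (partial) allocation is \emph{$k$-separated} if the bundle of every agent $i$ is either a single good or a subset of $L_i$ of value at least $k$.

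\begin{theorem}\label{thm:add}
There is a randomized polynomial-time algorithm for additive valuations that, given $k\ge3$ and the sets $L_i$, returns an allocation $A$ such that
\[
\E[\NSW(A)]\ \ge\ \exp\Bigl(-0.205-\frac{4+2\ln k}{k}\Bigr)\cdot\NSW(O)
\]
for every $k$-separated allocation $O$. The ratio is at most $5/4$ for $k\ge1000$ and tends to $e^{0.205}<1.23$.
\end{theorem}

These results fall short of determining an approximation threshold. For XOS valuations, the interval between $e/(e-1)$ and $2.59$ remains open. Theorem~\ref{thm:add} does not improve the ratio for arbitrary additive instances.

\subsection{Our Techniques}

Algorithm~\ref{alg} gives the outline. As in~\cite{Akrami}, heavy goods are handled by matchings and alternating paths, and light goods are added afterwards. Which goods count as heavy is now decided by the algorithm.

\begin{algorithm}[t]
\begin{enumerate}
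\item Compute a matching $\eta$ of the agents to the goods that maximizes the product of the values. Call the matched goods heavy and the others light.
\item Solve a linear program in which every agent divides one unit of probability among single heavy goods and requests for sets of light goods.
\item Round the heavy part of the solution to a matching $\pi$. Every agent left unmatched draws one of her requests.
\item Every unmatched agent spreads a budget of $1$ over the set she requested. Share each light good in proportion to the bids, and round the shares to bundles.
\item If an unmatched agent values her bundle less than her best light good, replace $\pi$ by $\eta$ along the alternating path that starts at her.
\end{enumerate}
\caption{The algorithm for XOS instances. The algorithm for additive instances uses a different linear program and different bids.\label{alg}}
\end{algorithm}

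\paragraph{Heavy goods or light goods:} A heavy good and a set of light goods need not be supported by the same additive function, so an agent cannot count on adding their values. We let her choose between them at random. An agent who is matched does not bid, which leaves more for the others. The linear program accounts for this through a \emph{load} attached to each request. A request with a high load uses more capacity and is charged less for competition.

\begin{example}
Suppose the optimal bundle of an agent consists of a heavy good of value $3$ and a set $S$ of light goods of value $7$. In the solution that we use for comparison, she is matched to the heavy good with probability $0.3$ and requests $S$ with probability $0.7$. The request has load $10/7$, so it uses the full capacity of $S$. Its gross value in the program is $7\cdot 10/7=10$, the value of the entire bundle. \hfill$\blacksquare$
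\end{example}

\paragraph{Bounding the loss from sharing:} Requests of very different sizes and loads may meet at one good. We show that the total loss is no larger than if each request competed only with a Poisson number of copies of itself. The remaining estimate concerns a function of one variable. Its form also allows us to separate the dual program with demand queries.

\subsection{Further Related Work}

Several components of Algorithm~\ref{alg} are known. Setting aside a maximum-product matching and rematching it at the end goes back to Garg et al.~\cite{GKK} and Li and Vondr\'ak~\cite{LV}. Lemma~\ref{lem:rematch} is a variant of the rematching lemmas in~\cite{GHLVV,DLRV}, which are the works closest to ours. Feng and Li~\cite{FL} combined a configuration LP for NSW with the rounding of Shmoys and Tardos~\cite{ST}. Lemma~\ref{lem:dep} is dependent rounding as in Gandhi et al.~\cite{GKPS}.

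Proportional sharing is the trading post mechanism, whose Nash welfare was studied by Br\^anzei et al.~\cite{BGM}. The function $q\ln q$ of the spending on a good appears in Shmyrev's convex program; see Cole et al.~\cite{Cole}. Comparisons with Poisson variables are used for convex congestion costs by Makarychev and Sviridenko~\cite{MS} and by Paccagnan and Gairing~\cite{PG}. Our additions are the linear program with loads, the way an optimal bundle is split in Lemma~\ref{lem:lp}, and the analysis of sharing after the random matching.

For additive valuations, Viswanathan~\cite{Vis2} proved hardness within about $1.076$ under the Unique Games Conjecture. Chen et al.~\cite{CFHLZ} study subadditive valuations with unequal weights. All our agents have equal weight.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and proves three lemmas on matchings. Section~\ref{sec:xos} proves Theorem~\ref{thm:xos}, and Section~\ref{sec:add} proves Theorem~\ref{thm:add}.

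\section{Preliminaries}\label{sec:prelim}

An instance has a set $N$ of $n$ agents, a set $M$ of $m$ goods, and valuations $v_i$. A valuation is \emph{XOS} if it is the pointwise maximum of finitely many nonnegative additive functions, called its \emph{clauses}. Such a valuation is monotone and subadditive. We write $v_i(g)$ for $v_i(\{g\})$.

A \emph{demand query} with prices $p\ge0$ returns a set $S$ maximizing $v_i(S)-p(S)$. An \emph{XOS query} for a set $S$ returns a clause $a$ with $a(S)=v_i(S)$, and hence also the value of $S$. All numbers are rational, and running times are polynomial in $n$, $m$, and their encoding length.

An allocation $A$ consists of disjoint bundles $A_i$, and
\[
\NSW(A)=\Bigl(\prod_{i\in N}v_i(A_i)\Bigr)^{1/n}.
\]
Unallocated goods can be handed out arbitrarily at the end. We assume that the maximum NSW is positive, since otherwise every allocation is optimal. By subadditivity, the agents can then be matched to distinct goods of positive value.

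\subsection{Heavy Goods and Alternating Paths}

Fix an injection $\eta:N\to M$ maximizing $\prod_i v_i(\eta(i))$; it is found by a weighted matching computation. The goods in $H=\eta(N)$ are \emph{heavy} and those in $L=M\setminus H$ are \emph{light}. Note that $|H|=n$. Let $\nu_i=\max_{g\in L}v_i(g)$, with $\nu_i=0$ if $L$ is empty.

The next lemma guarantees the value $\nu_i$ to every unmatched agent at no cost.

\begin{lemma}\label{lem:rematch}
Let $I\subseteq N$, let $\pi:I\to H$ be injective, and let $B_i$, $i\notin I$, be disjoint subsets of $L$. One can compute in polynomial time an allocation $A$ with
\[
\prod_{i\in N}v_i(A_i)\ \ge\ \prod_{i\in I}v_i(\pi(i))\cdot\prod_{i\notin I}\max\{v_i(B_i),\nu_i\}.
\]
\end{lemma}

\begin{proof}
Draw an arc from agent $i$ to agent $j$ if $j\in I$ and $\eta(i)=\pi(j)$. All indegrees and outdegrees are at most one, and agents outside $I$ have indegree zero. For each $i_0\notin I$ with $v_{i_0}(B_{i_0})<\nu_{i_0}$, take the maximal path $i_0,i_1,\ldots,i_\ell$ that starts at $i_0$. These paths are disjoint.

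Give every agent $i$ on one of the paths the good $\eta(i)$. Every other agent keeps $\pi(i)$ or $B_i$. This is an allocation: for $j<\ell$ the good $\eta(i_j)$ is released by $i_{j+1}$, and $\eta(i_\ell)\notin\pi(I)$ by maximality.

Fix one path. Modify $\eta$ by giving $i_0$ her best light good and giving $i_j$ the good $\eta(i_{j-1})=\pi(i_j)$ for $1\le j\le\ell$. The result is again a matching. The optimality of $\eta$ therefore gives
\[
\prod_{j=0}^{\ell}v_{i_j}(\eta(i_j))\ \ge\ \nu_{i_0}\prod_{j=1}^{\ell}v_{i_j}(\pi(i_j)).
\]
Multiplying over all paths proves the lemma.
\end{proof}

\subsection{Rounding Fractional Matchings}

A \emph{fractional matching} assigns nonnegative numbers to the edges of a graph so that they sum to at most one at each vertex.

\begin{lemma}\label{lem:dep}
Let $x$ be a fractional matching in a bipartite graph, and let $P$ be one side. For $i\in P$, put $y_i=1-\sum_h x_{ih}$. One can sample in polynomial time a matching that contains each edge $e$ with probability $x_e$ and has the following property. If $Z_i$ indicates that $i$ is unmatched, then for all $\theta\in[0,1]^P$,
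\begin{equation}\label{eq:neg}
\E\prod_{i\in P}(1-\theta_iZ_i)\ \le\ \prod_{i\in P}(1-\theta_iy_i).
\end{equation}
\end{lemma}

\begin{proof}
As long as there are edges with $0<x_e<1$, choose a cycle of such edges or, if there is none, a maximal path. Alternately add and subtract a number $\delta$ along it. Choose $\delta$ at random, with mean zero, from the two extreme values that keep all these edges in $[0,1]$. At least one edge becomes integral.

The sums at interior vertices do not change. An endpoint of a maximal path has only one edge of positive value, so its sum stays at most one. Thus $x$ remains a fractional matching, and its expectation is preserved.

At most two of the numbers $y_i$ change in one step. If two change, both endpoints of the path lie in $P$. The path then has even length, and the two numbers move in opposite directions. In all cases $\prod_i(1-\theta_iy_i)$ is a concave function of $\delta$, so its expectation does not increase. At the end, $y_i=Z_i$.
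\end{proof}

Throughout the paper, $\sigma=0.06$.

\begin{lemma}\label{lem:st}
Suppose that some agents $i$ have nonnegative additive functions $a_i$ and shares $\xi_{ig}\ge0$ with $\sum_i\xi_{ig}\le1$ for each good $g$. Assume that $u_i=\sum_g a_i(g)\xi_{ig}$ is positive, and let $\mu_i=\max\{a_i(g):\xi_{ig}>0\}$. One can sample in polynomial time disjoint bundles $B_i\subseteq\{g:\xi_{ig}>0\}$ such that
\begin{enumerate}
\item[a)] $a_i(B_i)\ge u_i-\mu_i$ always holds, and
\item[b)] $\E\ln\max\{a_i(B_i),\nu\}\ge\ln u_i-\sigma$ for every $\nu\ge\mu_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sort the shares of agent $i$ by decreasing $a_i(g)$ and cut the sequence into slots of total share one. The last slot may be incomplete, and a good may be split between two slots. This gives a fractional matching between slots and goods. Round it by Lemma~\ref{lem:dep}, and let $B_i$ be the set of goods matched to slots of $i$. Then $\E\,a_i(B_i)=u_i$, and every complete slot is matched with probability one.

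Let $\alpha_j$ and $\omega_j$ be the largest and the smallest possible contribution of the $j$-th slot of $i$, where $\omega_j=0$ for an incomplete slot. Since $\alpha_{j+1}\le\omega_j$, we have $\sum_j(\alpha_j-\omega_j)\le\alpha_1=\mu_i$. So $a_i(B_i)$ is confined to an interval of length $\mu_i$ that contains $u_i$. This proves a).

It follows that $Y=\max\{a_i(B_i),\nu\}$ is confined to an interval $[c,2c]$ with $c\ge\nu$. For $t\in[1,2]$,
\[
0\ \le\ \ln t-(t-1)\ln2\ \le\ \ln2-1-\ln\ln2\ <\ \sigma .
\]
Apply the left inequality to $Y/c$ and the right one to $\E Y/c$. We obtain $\E\ln Y\ge\ln\E Y-\sigma\ge\ln u_i-\sigma$.
\end{proof}

\section{XOS Instances}\label{sec:xos}

We use the constants
\[
\lambda=0.442,\qquad \beta=0.15,\qquad \kappa=\beta+\sigma=0.21,\qquad \eps=10^{-4}.
\]

\subsection{Properties of an Optimal Allocation}

For agent $i$, consider the geometric sequence with ratio $1+\eps$ that starts at her smallest positive value of a single good. Let $\mathcal U_i$ be the set of its terms that are at most $\sum_g v_i(g)$. This set has polynomial size.

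A \emph{request} of $i$ is a triple $t=(i,S_t,U_t)$ with $S_t\subseteq L$, $v_i(S_t)>0$, and $U_t\in\mathcal U_i$. We write
\[
V_t=v_i(S_t)\qquad\text{and}\qquad w_t=U_t/V_t,
\]
and call $w_t$ the \emph{load} of $t$. Let $T_i$ be the set of requests of $i$.

Our linear program has a nonnegative variable $y_t$ for each request, and a nonnegative variable $x_{ih}$ for each agent $i$ and each $h\in H$ with $v_i(h)>0$:
\begin{equation}\label{eq:lp}
\begin{aligned}
\text{maximize}\quad&\sum_{i,h}x_{ih}\ln v_i(h)+\sum_t y_t\,(\ln U_t-\lambda w_t-\kappa)\\
\text{subject to}\quad&\sum_h x_{ih}+\sum_{t\in T_i}y_t=1&&(i\in N),\\
&\sum_i x_{ih}\le1&&(h\in H),\\
&\sum_{t:\,g\in S_t}w_ty_t\le1&&(g\in L).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:lp}
Let $O$ be an allocation of maximum NSW. The value of \eqref{eq:lp} is at least
\[
\sum_i\ln v_i(O_i)-n\,(\lambda+\kappa+e^{-1-\kappa}+\eps).
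\]
\end{lemma}

\begin{proof}
Fix an agent $i$ and put
\[
V=v_i(O_i\cap L),\qquad W=V+\sum_{h\in O_i\cap H}v_i(h).
\]
By subadditivity, $v_i(O_i)\le W\le\sum_g v_i(g)$. Let $U$ be the largest element of $\mathcal U_i$ with $U\le W$. Then $\ln U\ge\ln W-\eps$.

Set $x_{ih}=v_i(h)/W$ for the goods $h\in O_i\cap H$ of positive value. If $V>0$, set $y_t=V/W$ for the request $t=(i,O_i\cap L,U)$. All other variables of $i$ are zero. The variables of $i$ sum to one, and $w_ty_t=U/W\le1$. Since the bundles of $O$ are disjoint, the solution is feasible.

We have $\ln v_i(h)=\ln W+\ln x_{ih}$ and $V/W=1-\sum_hx_{ih}$. Hence the contribution of $i$ to the objective is at least
\[
\ln W-\eps-\lambda-\kappa+\sum_{h:\,x_{ih}>0}x_{ih}(\ln x_{ih}+\kappa).
\]
The minimum of $x(\ln x+\kappa)$ over $x>0$ is $-e^{-1-\kappa}$. Each heavy good occurs in the last sum for at most one agent, and there are $n$ heavy goods. Summing over the agents completes the proof.
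\end{proof}

\subsection{Algorithm}

Step 1 of Algorithm~\ref{alg} was described in Section~\ref{sec:prelim}, and Step 5 is Lemma~\ref{lem:rematch}. We now specify the other steps.

\subsubsection{Solving the Linear Program}

\begin{lemma}\label{lem:solve}
With demand and XOS queries, one can compute in polynomial time a feasible solution of \eqref{eq:lp} that has polynomial support and is within $2\eps n$ of the optimal value.
\end{lemma}

\begin{proof}
Replace each logarithm in the objective by a rational number within $\eps$ of it. This changes the value of every feasible solution by at most $\eps n$, so it suffices to solve the modified program exactly. We keep the notation $\ln$ for the rounded numbers.

The dual has a free variable $z_i$ for each agent and a price $p_g\ge0$ for each good. There are polynomially many constraints $z_i+p_h\ge\ln v_i(h)$. The remaining constraints are
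\[
z_i+\frac{U}{v_i(S)}\,\bigl(\lambda+p(S)\bigr)\ \ge\ \ln U-\kappa
\qquad\text{for all requests }(i,S,U).
\]
Fix $i$ and $U$, and put $c=\ln U-\kappa-z_i$. If $c\le0$, all these constraints hold. Otherwise they say that
\[
v_i(S)-\frac Uc\,p(S)\ \le\ \frac{U\lambda}{c}\qquad\text{for all }S\subseteq L.
\]
One demand query, with prohibitive prices on $H$, checks this or returns a violating set. Thus the dual can be separated in polynomial time. The ellipsoid method then yields an optimal primal solution with polynomial support~\cite{GLS}.
\end{proof}

\subsubsection{Matching the Heavy Goods and Sharing the Light Goods}

Let $(x,y)$ be the solution from Lemma~\ref{lem:solve}, and put $y_i=\sum_{t\in T_i}y_t=1-\sum_hx_{ih}$. Round $x$ to a matching $\pi$ by Lemma~\ref{lem:dep}, with $P=N$. Call the unmatched agents \emph{active}. Given $\pi$, each active agent $i$ independently draws a request $t\in T_i$ with probability $y_t/y_i$. Overall, request $t$ is drawn with probability $y_t$.

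For a request $t$ in the support, let $a_t$ be the clause returned by an XOS query for $S_t$. Define the \emph{bids}
\[
b_{tg}=a_t(g)/V_t\quad\text{for }g\in S_t,\qquad b_{tg}=0\quad\text{otherwise}.
\]
They sum to one. Let $Y_{ig}$ be the bid of agent $i$ on $g$ in the request she drew, with $Y_{ig}=0$ if she is matched. Put $Q_g=\sum_iY_{ig}$. Agent $i$ receives the share $\xi_{ig}=Y_{ig}/Q_g$ if $Y_{ig}>0$, and no share of $g$ otherwise.

If $i$ drew $t$, her fractional value is $u_i=\sum_ga_t(g)\xi_{ig}>0$. We round the shares to bundles $B_i$ by Lemma~\ref{lem:st}, using the clause $a_t$ for agent $i$.

\subsection{Correctness}

Let $\psi(q)=q\ln q$, with $\psi(0)=0$. For $\gamma>0$, let $K_\gamma$ be a Poisson variable with mean $\gamma$. We first bound the loss from sharing one good.

\begin{lemma}\label{lem:share}
For every light good $g$,
\[
\E\Bigl[\psi(Q_g)-\sum_i\psi(Y_{ig})\Bigr]\ \le\ \sum_t y_t\,b_{tg}\,w_t\,\E\,\psi(K_{1/w_t}).
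\]
\end{lemma}

\begin{proof}
For $q\ge0$,
\begin{equation}\label{eq:int}
\psi(q)=\int_0^\infty\bigl(e^{-sq}-1+q(1-e^{-s})\bigr)\frac{ds}{s^2}.
\end{equation}
Indeed, both sides are continuous, vanish at $0$ and $1$, and have second derivative $1/q$ for $q>0$. Since $Q_g=\sum_iY_{ig}$, the linear terms cancel in the difference, and
\begin{equation}\label{eq:diff}
\psi(Q_g)-\sum_i\psi(Y_{ig})=\int_0^\infty\Bigl(e^{-sQ_g}-1+\sum_i(1-e^{-sY_{ig}})\Bigr)\frac{ds}{s^2}.
\end{equation}

Fix $s$. Put $\rho_t=1-e^{-sb_{tg}}$ and $\Lambda=\sum_ty_t\rho_t$. Then $\E\sum_i(1-e^{-sY_{ig}})=\Lambda$. Let $\theta_i=\sum_{t\in T_i}y_t\rho_t/y_i$ if $y_i>0$, and $\theta_i=0$ otherwise. The requests are independent given $\pi$, so \eqref{eq:neg} gives
\[
\E\,e^{-sQ_g}=\E\prod_i(1-\theta_iZ_i)\le\prod_i(1-\theta_iy_i)\le e^{-\Lambda}.
\]
Hence the expression in parentheses in \eqref{eq:diff} has expectation at most $\varphi(\Lambda)$, where $\varphi(z)=e^{-z}-1+z$.

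The function $\varphi$ is convex with $\varphi(0)=0$. Moreover $\Lambda=\sum_{t:\,g\in S_t}(w_ty_t)(\rho_t/w_t)$, and the coefficients $w_ty_t$ sum to at most one by the last constraint of \eqref{eq:lp}. Jensen's inequality yields
\[
\varphi(\Lambda)\ \le\ \sum_{t:\,g\in S_t}w_ty_t\,\varphi\bigl((1-e^{-sb_{tg}})/w_t\bigr).
\]
It remains to integrate each term. For $b,\gamma>0$,
\[
\int_0^\infty\varphi\bigl(\gamma(1-e^{-sb})\bigr)\frac{ds}{s^2}
=b\int_0^\infty\varphi\bigl(\gamma(1-e^{-s})\bigr)\frac{ds}{s^2}
=b\,\E\,\psi(K_\gamma).
\]
The first equality is a change of variable. For the second, take the expectation of \eqref{eq:int} at $q=K_\gamma$ and use $\E\,e^{-sK_\gamma}=\exp(-\gamma(1-e^{-s}))$. The interchange is valid because the integrand is nonnegative for integer $q$.
\end{proof}

The next estimate explains the constants $\lambda$ and $\beta$.

\begin{lemma}\label{lem:poisson}
For all $\gamma>0$, we have $\E\,\psi(K_\gamma)\le\gamma\ln\gamma+\lambda+\beta\gamma$.
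\end{lemma}

\begin{proof}
Let $\Phi(\gamma)=\E\,\psi(K_\gamma)-\gamma\ln\gamma$. Since $\E\,\psi(K_\gamma)=\gamma\,\E\ln(K_\gamma+1)\le\gamma\ln(\gamma+1)$, we always have $\Phi(\gamma)\le1$. This settles the case $\gamma\ge3.75$, where $\lambda+\beta\gamma>1$. For $\gamma\le3.75$, we show that $\Phi$ lies below its tangent at $0.7$.

Differentiating a Poisson expectation with respect to its mean takes a forward difference. Therefore $\Phi''(\gamma)=\E\,d(K_\gamma+1)-1/\gamma$, where for $j\ge1$,
\[
d(j)=\psi(j+1)-2\psi(j)+\psi(j-1)=\sum_{\ell\ge1}\frac{1}{\ell(2\ell-1)\,j^{2\ell-1}}.
\]
The series shows that $d(j)-1/j$ is decreasing. It equals $2\ln2-1<0.387$ for $j=1$, and $3\ln3-4\ln2-1/2<0.024$ for $j=2$. Using $\E[1/(K_\gamma+1)]=(1-e^{-\gamma})/\gamma$, we obtain
\[
\Phi''(\gamma)\ \le\ 0.024-e^{-\gamma}\Bigl(\frac1\gamma-0.363\Bigr).
\]
The subtracted term is positive and decreasing on $(0,2.75]$. It exceeds $0.23$ at $\gamma=1$ and exceeds $0.024$ at $\gamma=1.9$. On $[2.75,3.75]$ it is at least $-e^{-2.75}\cdot0.097>-0.007$. Thus
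\[
\Phi''\le-0.2\ \text{ on }(0,1],\qquad
\Phi''\le0\ \text{ on }[1,1.9],\qquad
\Phi''\le0.031\ \text{ on }[1.9,3.75].
\]
So $\Phi'$ is nonincreasing up to $1.9$, and it drops by at least $0.06$ between $0.7$ and $1$. Between $1.9$ and $3.75$ it rises by at most $1.85\cdot0.031<0.06$. Consequently $\Phi'\ge\Phi'(0.7)$ on $(0,0.7]$ and $\Phi'\le\Phi'(0.7)$ on $[0.7,3.75]$. This proves the claim about the tangent.

Summing the Poisson series for $K=K_{0.7}$ gives
\[
\E\ln(K+1)=0.4233\ldots,\qquad \E[\psi(K+1)-\psi(K)]=0.7926\ldots
\]
Hence $\Phi(0.7)<0.5461$ and $0.149<\Phi'(0.7)<0.15$. The tangent has slope below $0.15$ and intercept below $0.5461-0.7\cdot0.149<0.442$.
\end{proof}

\begin{lemma}\label{lem:round}
Let $A$ be the output of Algorithm~\ref{alg}. Then $\E\sum_i\ln v_i(A_i)$ is at least the objective value of $(x,y)$ in \eqref{eq:lp}.
\end{lemma}

\begin{proof}
Suppose that an active agent $i$ drew the request $t$. Her bids sum to one and $a_t(g)=V_tY_{ig}$ for $g\in S_t$. By concavity of the logarithm,
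\[
\ln u_i=\ln V_t+\ln\sum_{g:\,Y_{ig}>0}Y_{ig}\,\frac{Y_{ig}}{Q_g}
\ \ge\ \ln V_t-\sum_{g:\,Y_{ig}>0}Y_{ig}\ln\frac{Q_g}{Y_{ig}}.
\]
Summed over the active agents, the subtracted terms add up to $\sum_g[\psi(Q_g)-\sum_i\psi(Y_{ig})]$. We apply Lemma~\ref{lem:share} to each good, use $\sum_gb_{tg}=1$, and then apply Lemma~\ref{lem:poisson} with $\gamma=1/w_t$:
\begin{align*}
\E\sum_{i\text{ active}}\ln u_i
&\ge\sum_ty_t\bigl(\ln V_t-w_t\,\E\,\psi(K_{1/w_t})\bigr)\\
&\ge\sum_ty_t\,(\ln V_t+\ln w_t-\lambda w_t-\beta)
=\sum_ty_t\,(\ln U_t-\lambda w_t-\beta).
\end{align*}

Every requested good $g$ is light, so $a_t(g)\le v_i(g)\le\nu_i$. Also $v_i(B_i)\ge a_t(B_i)$. Given the matching and the requests, Lemma~\ref{lem:st}b) therefore shows that
\[
\E\ln\max\{v_i(B_i),\nu_i\}\ \ge\ \ln u_i-\sigma
\]
for every active agent. The expected number of active agents is $\sum_ty_t$, and $\beta+\sigma=\kappa$. The matched agents contribute $\sum_{i,h}x_{ih}\ln v_i(h)$ in expectation. Lemma~\ref{lem:rematch} completes the proof.
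\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem~\ref{thm:xos}]
Let $O$ maximize NSW, and let $D=\ln\NSW(O)-\ln\NSW(A)$. By Lemmas~\ref{lem:lp}, \ref{lem:solve}, and~\ref{lem:round},
\[
\E D\ \le\ 0.442+0.21+e^{-1.21}+3\eps\ <\ 0.951.
\]
Since $D\ge0$ and $\ln2.59>0.9516$, Markov's inequality gives $\Pr[D\le\ln2.59]>1/2000$. Repeat Steps 3 to 5 independently $2000r$ times and keep the best allocation. It meets the guarantee with probability at least $1-e^{-r}$. Every step takes polynomial time.
\end{proof}

\section{Additive Instances}\label{sec:add}

Consider an additive agent who, in a fractional solution, gets a huge good with probability $1-y$ and many small goods of total value $V$ with probability $y$. Rounding the marginals as in Lemma~\ref{lem:st} leaves her about $yV$ in the second case. The loss in expected logarithm is $y\ln(1/y)$, whose maximum $1/e$ is the source of the ratio $e^{1/e}$. We avoid much of this loss because a matched agent gives up her small goods. Additivity also lets an agent merge all her requests into one.

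\subsection{Properties of a Separated Allocation}

Define $\eta$, $H$, $L$, and $\nu_i$ as before. For each agent $i$ with $\nu_i>0$, introduce a private dummy good of value $\nu_i$. An agent who is matched to her dummy good makes no bids. In Step 5 she is treated as an unmatched agent with an empty bundle, so Lemma~\ref{lem:rematch} credits her with $\nu_i$.

Let $\mathcal U$ consist of the numbers $(k/2)(1+\eps)^j\le m$ with integer $j\ge0$. The program has nonnegative variables $x_{ih}$ for heavy and dummy goods of positive value, $y_{iU}$ for $U\in\mathcal U$, and $z_{iUg}$ for $g\in L_i\cap L$:
\begin{equation}\label{eq:lp2}
\begin{aligned}
\text{maximize}\quad&\sum_{i,h}x_{ih}\ln v_i(h)+\sum_{i,U}y_{iU}\ln U\\
\text{subject to}\quad&\sum_hx_{ih}+\sum_Uy_{iU}=1,\qquad \sum_ix_{ih}\le1,\qquad\sum_{i,U}z_{iUg}\le1,\\
&z_{iUg}\le y_{iU},\qquad\sum_gv_i(g)z_{iUg}\ge Uy_{iU}.
\end{aligned}
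\end{equation}
It has polynomial size. After rounding the logarithms, we solve it to within $2\eps n$.

\begin{lemma}\label{lem:lp2}
If $O$ is $k$-separated and has positive NSW, then the value of \eqref{eq:lp2} is at least
\[
\sum_i\ln v_i(O_i)-n\Bigl(\eps+\frac{2\ln k}{k}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $r_i=|O_i\cap H|$. We construct an integral solution in which agent $i$ loses at most $\eps+r_i(2\ln k)/k$. This suffices since $\sum_ir_i\le n$.

If $O_i$ is a single heavy good, match $i$ to it. If it is a single light good, match $i$ to her dummy good. Neither case causes a loss. Otherwise $O_i$ consists of small goods and has value at least $k$. Put $f=v_i(O_i\cap H)/v_i(O_i)$, so that $f\le r_i/k$.

If $f\le1/2$, let $U$ be the largest element of $\mathcal U$ that is at most $v_i(O_i\cap L)$. Set $y_{iU}=1$, and set $z_{iUg}=1$ for $g\in O_i\cap L$. The loss is at most $\eps-\ln(1-f)\le\eps+2r_i/k$.

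If $f>1/2$, then $2r_i>k$. Match $i$ to her best good in $O_i\cap H$, which is worth at least $v_i(O_i)/(2r_i)$. The loss is at most $\ln(2r_i)\le2r_i(\ln k)/k$, because $(\ln s)/s$ decreases for $s\ge3$.
\end{proof}

\subsection{Algorithm and Correctness}

Given a solution of \eqref{eq:lp2}, put $y_i=\sum_Uy_{iU}$. For agents with $y_i>0$, define
\[
z_{ig}=\frac1{y_i}\sum_Uz_{iUg}\in[0,1],\qquad
U_i=\sum_gv_i(g)z_{ig},\qquad
b_{ig}=\frac{v_i(g)z_{ig}}{U_i}.
\]
The constraints and the concavity of the logarithm give
\begin{equation}\label{eq:merge}
U_i\ge k/2,\qquad y_i\ln U_i\ge\sum_Uy_{iU}\ln U,\qquad\sum_iy_iz_{ig}\le1.
\end{equation}
Round $x$ by Lemma~\ref{lem:dep}. Every active agent $i$ bids $b_{ig}$ on $g$. Shares, bundles, and the final allocation are then obtained as in Section~\ref{sec:xos}, with $v_i$ in place of the clause. We again write $Q_g$ for the total bid on $g$ and $u_i$ for the fractional value of an active agent.

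\begin{lemma}\label{lem:congestion}
We have $\E\sum_{i\text{ active}}U_i/u_i\le\sum_iy_i(2-y_i)$.
\end{lemma}

\begin{proof}
For an active agent $i$, we have $u_i/U_i=\sum_gb_{ig}\,v_i(g)/(U_iQ_g)$, where the sum is over the goods with $b_{ig}>0$. The bids sum to one, so convexity of $s\mapsto1/s$ yields
\[
\frac{U_i}{u_i}\ \le\ \sum_{g:\,b_{ig}>0}b_{ig}\,\frac{U_iQ_g}{v_i(g)}\ \le\ \sum_gz_{ig}Q_g.
\]
Let $q_g=\sum_iy_ib_{ig}$. In \eqref{eq:neg}, take $\theta_i=\theta_j=1$ for two distinct agents and set all other entries to zero. This gives $\E[Z_iZ_j]\le y_iy_j$, and hence
\[
\E[Z_iQ_g]\ \le\ y_iq_g+y_i(1-y_i)b_{ig}.
\]
By \eqref{eq:merge} and $z_{ig}\le1$,
\[
\E\sum_iZ_i\sum_gz_{ig}Q_g\ \le\ \sum_gq_g+\sum_iy_i(1-y_i).
\]
The lemma follows since $\sum_gq_g=\sum_iy_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
We bound the losses from sharing and from rounding separately.

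For all $s>0$, we have $\ln s\le\frac23s+\ln\frac32-1$. Together with Lemma~\ref{lem:congestion}, this gives
\[
\E\sum_{i\text{ active}}\ln\frac{U_i}{u_i}
\ \le\ \sum_iy_i\Bigl(\frac13+\ln\frac32-\frac23y_i\Bigr)
\ \le\ \frac38\Bigl(\frac13+\ln\frac32\Bigr)^2n\ <\ 0.2047\,n.
\]

Every good on which $i$ bids is worth at most $\min\{1,\nu_i\}$ to her. Given the matching, we claim that
\[
\E\ln\max\{v_i(B_i),\nu_i\}\ \ge\ \ln u_i-\frac2{u_i}.
\]
For $u_i\ge2$ this follows from Lemma~\ref{lem:st}a), since $\ln\frac{u_i}{u_i-1}\le\frac2{u_i}$. For $u_i<2$ it follows from Lemma~\ref{lem:st}b). As $U_i\ge k/2$ and $y_i(2-y_i)\le1$, Lemma~\ref{lem:congestion} bounds the expected sum of the terms $2/u_i$ by $4n/k$.

By \eqref{eq:merge} and Lemma~\ref{lem:rematch}, the expectation of $\sum_i\ln v_i(A_i)$ is thus at least the objective value of our solution of \eqref{eq:lp2} minus $n(0.2047+4/k)$. With Lemma~\ref{lem:lp2},
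\[
\E\ln\NSW(A)\ \ge\ \ln\NSW(O)-0.2047-3\eps-\frac{4+2\ln k}{k}.
\]
Since $0.2047+3\eps=0.205$, Jensen's inequality gives the stated bound on $\E[\NSW(A)]$. For $k\ge1000$, the total loss is below $0.223<\ln(5/4)$.
\end{proof}

\section{Conclusions}

We have shown that NSW can be approximated within $2.59$ for XOS valuations. For additive valuations, we obtained a ratio below $1.23$ against $k$-separated allocations when $k$ is large. Three questions remain.

What is the optimal ratio for XOS valuations? In our exponent, $\lambda+\beta=0.592$ comes from sharing, $\sigma=0.06$ from rounding, and $e^{-1-\kappa}\approx0.298$ from giving each agent at most one heavy good. The lower bound has exponent $\ln\frac{e}{e-1}\approx0.459$. Letting active agents bid on unused heavy goods is a natural way to attack the last term.

Can the separation in Theorem~\ref{thm:add} be removed? The difficult bundles contain a few goods of intermediate value, for which neither a single matching nor proportional sharing is accurate.

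Is $e/(e-1)$ attainable for submodular valuations with value queries? Our algorithm relies on demand queries and does not answer this.

\begin{thebibliography}{99}\small

\bibitem{Akrami} H.~Akrami, B.~R.~Chaudhury, M.~Hoefer, K.~Mehlhorn, M.~Schmalhofer, G.~Shahkarami, G.~Varricchio, Q.~Vermande, and E.~van Wijland. Maximizing Nash social welfare in 2-value instances: Delineating tractability. arXiv, 2022.

\bibitem{BKKN} S.~Barman, A.~Krishna, P.~Kulkarni, and S.~Narang. Sublinear approximation algorithm for Nash social welfare with XOS valuations. \emph{ITCS}, 2024.

\bibitem{BKV} S.~Barman, S.~K.~Krishnamurthy, and R.~Vaish. Finding fair and efficient allocations. \emph{EC}, 2018.

\bibitem{Bei} X.~Bei, Y.~Feng, Y.~Hu, S.~Li, and R.~Zhang. Nash social welfare with submodular valuations: Approximation algorithms and integrality gaps. 2026.

\bibitem{BGM} S.~Br\^anzei, V.~Gkatzelis, and R.~Mehta. Nash social welfare approximation for strategic agents. \emph{EC}, 2017.

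\bibitem{CKMPSW} I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D.~Procaccia, N.~Shah, and J.~Wang. The unreasonable fairness of maximum Nash welfare. \emph{ACM Trans.\ Economics and Computation}, 2019.

\bibitem{CFHLZ} Y.~Chen, Y.~Feng, W.~Hu, S.~Li, and R.~Zhang. Santa Claus and weighted Nash social welfare with subadditive valuations. arXiv:2611.05229, 2026.

\bibitem{Cole} R.~Cole, N.~Devanur, V.~Gkatzelis, K.~Jain, T.~Mai, V.~Vazirani, and S.~Yazdanbod. Convex program duality, Fisher markets, and Nash social welfare. \emph{EC}, 2017.

\bibitem{DLRV} S.~Dobzinski, W.~Li, A.~Rubinstein, and J.~Vondr\'ak. A constant-factor approximation for Nash social welfare with subadditive valuations. \emph{STOC}, 2024.

\bibitem{FL} Y.~Feng and S.~Li. A note on approximating weighted Nash social welfare with additive valuations. \emph{ICALP}, 2024.

\bibitem{GKPS} R.~Gandhi, S.~Khuller, S.~Parthasarathy, and A.~Srinivasan. Dependent rounding and its applications to approximation algorithms. \emph{J.~ACM}, 2006.

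\bibitem{GHLVV} J.~Garg, E.~Husi\'c, W.~Li, L.~A.~V\'egh, and J.~Vondr\'ak. Approximating Nash social welfare by matching and local search. \emph{STOC}, 2023.

\bibitem{GKK} J.~Garg, P.~Kulkarni, and R.~Kulkarni. Approximating Nash social welfare under submodular valuations through (un)matchings. \emph{SODA}, 2020.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{LV} W.~Li and J.~Vondr\'ak. A constant-factor approximation algorithm for Nash social welfare with submodular valuations. \emph{FOCS}, 2021.

\bibitem{MS} K.~Makarychev and M.~Sviridenko. Solving optimization problems with diseconomies of scale via decoupling. \emph{J.~ACM}, 2018.

\bibitem{PG} D.~Paccagnan and M.~Gairing. In congestion games, taxes achieve optimal approximation. \emph{EC}, 2021.

\bibitem{ST} D.~B.~Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Mathematical Programming}, 1993.

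\bibitem{Vis1} V.~Viswanathan. A better-than-$e^{1/e}$ approximation algorithm for Nash social welfare under additive valuations. arXiv:2607.13340, 2026.

\bibitem{Vis2} V.~Viswanathan. Improved hardness results for Nash social welfare, budgeted allocation and GAP via the unique games conjecture. arXiv:2605.27098, 2026.

\end{thebibliography}
\end{document}
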